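# Linear Kernels Above the Weighted Poljak–Turzík Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poljak and Turzík proved that if $\Pi$ is a $\lambda$-extendible property, then every connected weighted graph $G$ has a subgraph in $\Pi$ of weight at least $\lambda w(G)+\frac{1-\lambda}{2}\mathrm{mst}(G)$. Here $\mathrm{mst}(G)$ is the weight of a minimum spanning tree. We study the problem of exceeding this bound by $k$, for strongly $\lambda$-extendible $\Pi$ and arbitrary positive integer weights.

We give a kernel with $O(k)$ vertices and weights $O(k^3)$ whenever $\Pi$ is hereditary, or contains all triangles, or $\lambda\ne\frac12$. The graphs may be oriented and labelled. For weighted graphs, fixed-parameter tractability was known only for Max-Cut, and no polynomial kernel was known. The hereditary labelled case is new even for unit weights.

We also show that the result does not extend to all strongly $\lambda$-extendible properties. There is a polynomial-time decidable, strongly $\frac12$-extendible property of simple graphs for which the unweighted problem is NP-complete at $k=1$.

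## 1 Introduction

Max-Cut asks for a heaviest bipartite subgraph of a given graph. By a theorem of Edwards [5], a connected graph with $n$ vertices and $m$ edges has a cut with at least $\frac m2+\frac{n-1}4$ edges. Mahajan and Raman [10] asked whether finding a cut with $k$ more edges is fixed-parameter tractable (FPT) in $k$. Crowston, Jones and Mnich [3] proved that it is.

Poljak and Turzík [12] extended Edwards' bound to weighted graphs and to all *$\lambda$-extendible* properties. These include $q$-colorability, acyclicity of oriented graphs, and balance of signed graphs. Their theorem leads to the following problem.

> **Weighted Above Poljak–Turzík ($\Pi$)**, or WAPT($\Pi$)
>
> *Input:* A connected graph $G$, weights $w:E(G)\to\mathbb Z_{>0}$, and an integer $k$.
>
> *Parameter:* $k$.
>
> *Question:* Does $G$ have a spanning subgraph in $\Pi$ of weight at least $\lambda w(G)+\frac{1-\lambda}2\mathrm{mst}(G)+k$?

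We write APT($\Pi$) for the case of unit weights. Mnich, Philip, Saurabh and Suchý [11] introduced *strong* $\lambda$-extendibility. They proved that for such properties APT($\Pi$) is FPT, provided it is FPT on graphs that are $O(k)$ vertex deletions away from a forest of cliques. We handle weights, and we determine whether this proviso can be removed.

### 1.1 Our Results and their Implications

**Theorem 1.** *Let $\Pi$ be a strongly $\lambda$-extendible property of graphs, possibly oriented and/or labelled. Suppose that at least one of the following holds:*

- *(a) $\lambda\neq\frac12$;*
- *(b) every triangle, with every allowed orientation and labelling, is in $\Pi$;*
- *(c) $\Pi$ is hereditary.*

*Then WAPT($\Pi$) has a kernel with $O(k)$ vertices and weights $O(k^3)$. The kernel maps unit-weight instances to unit-weight instances.*

In particular, WAPT($\Pi$) is FPT in these cases if $\Pi$ is decidable and $\lambda$ is rational. Under the Exponential Time Hypothesis, the linear number of vertices is optimal already for unweighted Max-Cut (see [6]). Some hypothesis such as (a)–(c) is necessary:

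**Theorem 2.** *There is a strongly $\frac12$-extendible property $\Pi$ of simple graphs, decidable in polynomial time, such that APT($\Pi$) is NP-complete for $k=1$.*

To prove Theorem 1 we give three reduction rules. We then show that every reduced graph exceeds the Poljak–Turzík bound by an amount linear in its number of vertices. The argument works directly with a depth-first search tree and never computes a deletion set to a forest of cliques.

**Related Work.** For unit weights, Crowston, Jones, Muciaccia, Philip, Rai and Saurabh [4] obtained polynomial kernels in cases (a) and (b), and in case (c) for unlabelled graphs. Etscheid and Mnich [6] improved these kernels, and the one for Signed Max-Cut [2], to $O(k)$ vertices. Two cases with $\lambda=\frac12$ were left open in [4]: hereditary labelled properties and non-hereditary properties. Theorem 1 settles the first positively, and Theorem 2 settles the second negatively. Acyclic subgraphs were also treated in [1].

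For integer weights, Lill, Petrova and Weber [9] solved the Max-Cut case in time $2^{O(k)}(n+m)$. A polynomial kernel for weighted Max-Cut was conjectured in [3], and the weighted signed problem was posed in [2]. Khargeliia and Sagunov [8] ask about weighted acyclic subgraphs above the Poljak–Turzík bound. They also ask whether any weighted problem has a polynomial kernel above it. Theorem 1 answers these questions.

We use several earlier ideas. The splitting of a depth-first search tree into two families of stars is due to Gutin and Yeo [7]. Our rules descend from the unweighted rules of [2, 3, 4], and the distinction between triangles inside and outside $\Pi$ comes from [4]. Lemma 8 uses rotations in the manner of Pósa [13].

### 1.2 Preliminaries

We fix a class $\mathcal G$ consisting of all simple graphs or all oriented graphs, optionally with edge labels from a fixed finite set. Connectivity, cliques and similar notions refer to the underlying simple graph. A property is *hereditary* if it is closed under deleting vertices.

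We identify a vertex set with the subgraph it induces, and we put $w(uv)=0$ for a non-edge $uv$. A graph is *uniform* if all its edges have the same weight. Bridges and isolated vertices count as blocks. For a disconnected graph, $\mathrm{mst}$ is the weight of a minimum spanning forest. A rooted spanning tree is *normal* if every edge of the graph joins a vertex to one of its ancestors. Depth-first search produces normal trees.

We use Mantel's theorem: a triangle-free graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$ edges, with equality only for the balanced complete bipartite graph. Statements marked [★] are proved in Appendix A.

## 2 Definitions

**Definition 3** ([11]). Let $0<\lambda<1$. A property $\Pi\subseteq\mathcal G$ is *strongly $\lambda$-extendible* if the following hold.

- *Inclusiveness.* $\Pi$ contains $K_1$ and every version of $K_2$.
- *Block additivity.* A graph is in $\Pi$ if and only if all its blocks are.
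- *Extension.* Let $H_1,H_2\in\Pi$ be vertex-disjoint, and let $X$ be a set of edges between them with arbitrary positive real weights. Then some $F\subseteq X$ carrying at least a $\lambda$ fraction of the weight satisfies $H_1\cup H_2\cup F\in\Pi$.

Put $\kappa=\lambda/(1-\lambda)$. The *score* of a spanning subgraph $H$ of $G$ is
$$w(H)-\kappa\,w(E(G)\setminus E(H))=\frac{w(H)-\lambda w(G)}{1-\lambda}.$$
Let $\sigma(G)$ be the largest score of a spanning subgraph in $\Pi$, and define the *excess*
$$\mathrm{ex}(G)=2\sigma(G)-\mathrm{mst}(G).$$
Thus WAPT($\Pi$) asks whether $\mathrm{ex}(G)\ge K$, where $K=2k/(1-\lambda)$. A triangle is *good* if it is in $\Pi$, and *bad* otherwise.

**Observation 4.**

1. *For disjoint vertex sets, $\sigma(U\cup U')\ge\sigma(U)+\sigma(U')$. In particular $\sigma\geq0$.*
2. *The functions $\sigma$, $\mathrm{mst}$ and $\mathrm{ex}$ are additive over blocks. A forest $T$ has $\sigma(T)=w(T)$.*
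3. *A uniform triangle of weight $c$ has $\sigma\ge(2-\kappa)c$, and $\sigma=3c$ if it is good. If $\lambda>\frac12$, all triangles are good.*
4. *If $\lambda=\frac12$, then $\sigma(G)$ is an integer congruent to $w(G)$ modulo 2.*

*Proof.* For (1), apply extension to optimal subgraphs of $U$ and $U'$. The edges between them contribute a nonnegative score. Item (2) follows from inclusiveness and block additivity. For (3), use a spanning path. If $\lambda>\frac12$, extending an edge by a third vertex with unit weights keeps both new edges. For (4), note that $\kappa=1$. ∎

**Definition 5.** Let $\lambda=\frac12$.

- A *tight clique* is a uniform clique with an odd number, at least three, of vertices and no good triangle.
- A *link* consists of tight cliques $Q_1,Q_2$ sharing exactly one vertex $y$, and vertices $a\in Q_1-y$ and $b\in Q_2-y$. We require that every edge meeting the *interior* $(Q_1\cup Q_2)\setminus\{a,b\}$ lies in $Q_1$ or $Q_2$.
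- Adjacent vertices $u,v$ are *twins* if $w(uy)=w(vy)$ for all other vertices $y$, and no good triangle contains both $u$ and $v$.

If $\lambda\ne\frac12$, no clique is tight.

## 3 A Linear Kernel for Weighted Above Poljak–Turzík ($\Pi$)

The main work is the following lemma. The word "reduced" refers to the rules below.

**Lemma 6.** *There is a constant $C=C(\lambda)$ such that, for $\Pi$ as in Theorem 1, every reduced block $B$ with at least one edge satisfies $|V(B)|\le C\cdot\mathrm{ex}(B)$.*

We maintain a pair $(G,K)$, where $G$ may be disconnected. Initially, and after each rule, we replace $G$ by the disjoint union of its blocks and discard isolated vertices. This preserves the excess.

The rules are used only when $\lambda=\frac12$ and $\Pi$ is hereditary. Otherwise every block counts as reduced. Each rule produces a graph $G'$ and lowers $K$ by a number $\Delta$.

**Rule 1.** Delete a block that is a tight clique. Set $\Delta=0$.

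**Rule 2.** Delete the interior of a link. Set $\Delta=\mathrm{mst}(G')+\mathrm{mst}(Q_1)+\mathrm{mst}(Q_2)-\mathrm{mst}(G)$.

**Rule 3.** Let $X$ be a twin class with $|X|\geq3$ whose edges have weight $c$. If $\sum_{y\notin X}w(vy)<c(|X|-1)$ for $v\in X$, delete any two vertices of $X$. Set $\Delta=\mathrm{mst}(G')+2c-\mathrm{mst}(G)$.

**Lemma 7.** [★] *Let $\lambda=\frac12$ and let $\Pi$ be hereditary. Being equal or twins is an equivalence relation, and its classes are uniform cliques. Each rule satisfies $\mathrm{ex}(G)-\mathrm{ex}(G')=\Delta\ge0$. The rules can be applied exhaustively in polynomial time.*

### 3.1 Depth-First Search Trees

Let $\mathcal F_0$ and $\mathcal F_1$ each be a family of disjoint vertex sets, and let $T$ be a spanning tree. Observation 4(1) gives
$$\mathrm{ex}(G)\ \ge\ \sum_{U\in\mathcal F_0}\sigma(U)+\sum_{U\in\mathcal F_1}\sigma(U)-w(T).\tag{1}$$

Let $D$ be a rooted spanning tree in which siblings are non-adjacent, such as a normal tree. The *star* $S(v)$ consists of $v$ and its children, and it induces a tree. Splitting the stars by the parity of the depth of $v$ gives two families of total value $w(D)$. Hence $2\sigma(G)\ge w(D)$ and $\mathrm{ex}(G)\ge0$.

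**Lemma 8.** *Let $G$ be 2-connected.*

1. *Any two edge weights differ by at most $\mathrm{ex}(G)$.*
2. *If $G$ is not complete, it has a normal spanning tree with at most $\mathrm{ex}(G)$ leaves.*

*Proof.* (1) Given edges $e\neq f$, take a cycle through both. Start a depth-first search along this cycle with $f$ removed, obtaining a tree $D$. Then $D-e+f$ is a spanning tree, so $\mathrm{ex}(G)\ge w(e)-w(f)$.

(2) Choose a root $r$ that has a non-neighbor. Among the normal spanning trees rooted at $r$, choose one maximizing the sum of the depths.

The *tail* of a leaf is the maximal tree path ending at it whose vertices differ from $r$ and have at most one child. To *reroute* a tail is to replace it by another path through the same vertices, hanging from the same parent. This preserves normality and the depth sum, and it does not affect the root paths of other leaves.

For a leaf $v_0$, let $v_0,v_1,\dots,v_d=r$ be its root path. Group its ancestors as $\{v_1,v_2\},\{v_3,v_4\},\dots$, where the last group may be $\{r\}$. Call $v_0$ *useful* if it has exactly one neighbor in some group.

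We claim that every tail can be rerouted to end in a useful leaf. Suppose some tail cannot. Reroute it to maximize the largest index $j$ with $v_j$ adjacent to $v_0$. Then $j$ is even, and $v_0$ is also adjacent to $v_{j-1}$.

Move $v_0$ between $v_j$ and $v_{j-1}$. The tree remains normal. The depth of $v_0$ falls by $j-1$, and the depth of every other vertex in the subtree of $v_{j-1}$ rises by one. By maximality, these other vertices are exactly $v_1,\dots,v_{j-1}$. So the move is a rerouting.

The new leaf $v_1$ is adjacent to $v_0$, which is now grouped with $v_j$. Hence $v_1$ is adjacent to $v_j$, and by the choice of $j$ it has no higher neighbor. Repeating the move shows that all of $v_0,\dots,v_{j-1}$ are adjacent to $v_j$ and have no other neighbor outside this set. By 2-connectivity, $v_j=r$ and $r$ is adjacent to every other vertex. This contradiction proves the claim.

Now make every leaf useful. Consider the family containing the singleton star $S(v_0)$, and add $\{r\}$ to it if $r$ is uncovered. Its other sets meet the root path of $v_0$ exactly in the groups above. So we can move $v_0$ to a set in which it has exactly one neighbor. Leaves are pairwise non-adjacent, so after all these moves every set still induces a tree. Each leaf adds at least 1 to (1). ∎

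Fix $\delta\in(0,\frac13]$ no larger than any positive number among $1-\kappa$ and $\lceil\lambda t\rceil-\lambda t$ for $t=1,2,3,4$.

**Corollary 9.** *A block $B$ with at least one edge is a tight clique or has $\mathrm{ex}(B)\geq\delta$.*

*Proof.* By Lemma 8, we may assume that $B$ is a uniform clique of weight $c$. If its order is even, a perfect matching gives $\mathrm{ex}(B)\ge c$. If its order is odd, any triangle $T$ and a perfect matching of $B-T$ give $\mathrm{ex}(B)\ge2\sigma(T)-2c$. Now apply Observation 4(3). ∎

### 3.2 Windows

Fix a normal spanning tree $D$ of a connected graph $G$. A *window* is a path of $D$ with at least two vertices, each of which is a non-root vertex with exactly one child. For a window $W$ with ends $a,b$, define
$$\mathrm{gain}(W)=\max\{\sigma(W-a)+\sigma(W-b),\ \sigma(W)+\sigma(W-a-b)\}-\mathrm{mst}(W).$$
All terms refer to induced subgraphs of $G$.

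**Lemma 10.** *Let $W_1,W_2,\dots$ be disjoint windows, and let $b_i$ be the lower end of $W_i$. Let $U_i,U_i'\subseteq W_i$ be such that each end of $W_i$ lies in exactly one of them. Then the sets $U_i,U_i'$ and the stars $S(v)$ with $v\notin\bigcup_i(W_i-b_i)$ can be split into two families of disjoint sets. Consequently,*
$$\mathrm{ex}(G)\ge\sum_i\bigl(\sigma(U_i)+\sigma(U_i')-\mathrm{mst}(W_i)\bigr).$$
*In particular, $\mathrm{ex}(G)\ge\sum_i\mathrm{gain}(W_i)$.*

*Proof.* Join $U_i$ to $U_i'$, and join any two of the listed sets that intersect. The resulting graph is a tree: it follows $D$, with each window replaced by the adjacent nodes $U_i,U_i'$. A 2-coloring of this tree gives the families. In (1), take $T$ to be $D$ with each $W_i$ replaced by a minimum spanning tree of $G[W_i]$. ∎

A window is *calm* if all its subwindows, including itself, have gain less than $\delta$. By Lemma 10, at most $\mathrm{ex}(G)/\delta$ members of a family of disjoint windows are not calm. Let $W^\circ$ denote $W$ with two vertices removed from each end. The blocks of $G[W^\circ]$ are consecutive subpaths.

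**Lemma 11.** [★] *Let $W$ be a calm window with at least six vertices.*

1. *All blocks of $G[W^\circ]$ except possibly the first and last are tight cliques.*
2. *If $\lambda=\frac12$, all its blocks are uniform cliques.*
3. *If (a) or (b) holds, then $|W|\le17$.*

### 3.3 Hereditary Properties

Throughout this subsection, $\lambda=\frac12$, $\Pi$ is hereditary, and $G$ is a reduced 2-connected graph. Put $x=\mathrm{ex}(G)$. No member of $\Pi$ contains a bad triangle.

**Lemma 12.** *Among disjoint calm windows $W$, at most $6x$ have four or more blocks in $G[W^\circ]$.*

*Proof.* Suppose there are $N$ such windows. In each of them, the second and third blocks are tight cliques. Rule 2 does not apply, so some vertex $v$ of these two blocks, lying in no other block of $G[W^\circ]$, has a neighbor outside $W^\circ$.

Let $a,b$ be the ends of $W^\circ$. A tight clique $Q$ has a matching of weight $\mathrm{mst}(Q)/2$, even after one vertex is removed. In the first block, one of the two alternating matchings of the path avoids $a$, and similarly for $b$ in the last block. Block additivity therefore gives
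$$\sigma(W^\circ-v-a)+\sigma(W^\circ-v-b)\ge\mathrm{mst}(W^\circ).$$
Using these two sets in Lemma 10 loses nothing and leaves $v$ unused.

Call $v$ *upward* if it has an ancestor outside $W^\circ$ as a neighbor, and let $u(v)$ be the deepest such ancestor. Otherwise call $v$ *downward*, and let $u(v)$ be a deepest neighbor outside $W^\circ$. In both cases $u(v)$ is the only neighbor of $v$ in $S(u(v))$. For upward $v$, this uses that $v$ is not adjacent to the top vertex of $W^\circ$.

Two vertices $v,v'$ of the same type with $u(v)=u(v')$ are non-adjacent. Otherwise the lower one would be upward, with the upper one as an outside neighbor. This is impossible for downward vertices, and it contradicts the choice of $u$ for upward ones.

Keep at least $N/2$ windows of one type. A digraph of out-degree at most one is 3-colorable, so we can retain at least $N/6$ of them such that no $u(v)$ lies in a retained $W^\circ$. Apply Lemma 10 to these windows and add each $v$ to $S(u(v))$. The enlarged stars induce trees, so $x\ge N/6$. ∎

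Now take disjoint calm windows for which $G[W^\circ]$ has at most three blocks. From each block remove its two ends, and one more vertex if needed to leave an even number. Call each nonempty remainder a *cell*.

Let $Z_0$ be the set of vertices in no cell. The ends of each block are adjacent, so $G[Z_0]$ is connected. Each vertex $v$ in a cell has an edge to $Z_0$ of weight $c(v)$, the weight of its block.

**Lemma 13.** *After discarding at most $4x$ cells, the union $R$ of the others has the following property. Every component of $G[R]$ is a clique of even order with no good triangle, and each edge $uv$ of $G[R]$ has weight $c(u)=c(v)$.*

*Proof.* For a set $U$ of cell vertices, let $\mathrm{cost}(U)$ be the least weight of an edge set in $G[U\cup Z_0]$ connecting every vertex of $U$ to $Z_0$. Call $U$ a *gadget* if $|U|\le4$ and $2\sigma(U)>\mathrm{cost}(U)$.

Deleting disjoint gadgets leaves a connected graph of nonnegative excess. Hence there are at most $x$ disjoint gadgets. Take a maximal family of them and discard the cells they meet. Then $R$ contains no gadget.

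Let $uv$ join different remaining cells, with $c(u)\ge c(v)$. Since $\{u,v\}$ is not a gadget, $2w(uv)\le c(u)+c(v)$. Let $u',v'$ be other vertices in the respective cells. The set $\{u,u',v,v'\}$ has $2\sigma\ge2c(u)+2c(v)$ and cost at most $w(uv)+c(u)+2c(v)$. Thus $w(uv)\ge c(u)$, and so $w(uv)=c(u)=c(v)$.

An induced three-vertex path or a good triangle of weight $c$ in $G[R]$ would now have $2\sigma\geq4c$ and cost at most $3c$. So neither occurs. Finally, each component is a union of cells and hence has even order. ∎

Call the components of $G[R]$ *clusters*. A *quad* is a set of four vertices in one cluster that do not all lie in one twin class.

**Lemma 14.** [★] *There are at most $2x$ disjoint quads.*

**Lemma 15.** [★] *Let $Y\subseteq R$, and suppose $G[Y]$ has $t$ components, each consisting of at least four mutual twins. With $Z=V(G)\setminus Y$, we have $|V(G)|\le4x+4|Z|+5t$.*

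### 3.4 Proof of the Main Theorem

*Proof (of Lemma 6).* Let $n=|V(B)|$ and $x=\mathrm{ex}(B)$. The block is not tight, so $x\ge\delta$. We may assume $n\geq3$. By Lemma 8, $B$ has a normal spanning tree with $\ell\le\max\{1,x\}$ leaves.

At most $2\ell$ vertices are the root, a leaf, or a vertex with several children. The others form at most $2\ell$ paths. Cut these paths into windows of $L=100$ vertices, leaving at most $2\ell L$ vertices uncovered in total. At most $x/\delta$ of the windows are not calm. If (a) or (b) holds, none is calm by Lemma 11(3), and so $n=O(x)$.

Otherwise $\lambda=\frac12$ and $\Pi$ is hereditary. By Lemma 12, all but $O(x)$ windows are calm and have at most three blocks in $W^\circ$. Each such window has at most three cells and at most 11 vertices outside them. Lemma 13 gives a set $R$ with at most $3n/L$ clusters and $n-|R|\le O(x)+11n/L$.

Remove a maximal family of disjoint quads from $R$. By Lemma 14, this removes at most $8x$ vertices. What remains of each cluster has at most two vertices or consists of at least four mutual twins. Let $Y$ be the union of the remainders of the second kind. Then $|Z|\le O(x)+17n/L$ and $t\le3n/L$. Lemma 15 gives $n\le O(x)+83n/L$, so $n=O(x)$. ∎

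*Proof (of Theorem 1).* Split $G$ into blocks and apply the rules exhaustively. If $K\le0$, answer YES. Otherwise put $\hat K=\lceil2/(1-\lambda)\rceil k\geq K$.

If at least $C\hat K$ vertices remain, answer YES by Lemma 6. If two weights in one block differ by at least $\hat K$, answer YES by Lemma 8(1). We are left with $O(k)$ vertices, and it remains to bound the weights.

Consider a block $B$ with $m$ edges, and write its weights as $c+w'$ with $0\le w'<\hat K$. If $c>m\hat K$, every heaviest subgraph in $\Pi$ has the maximum possible number of edges. For all such $c$, therefore,
$$\mathrm{ex}(B)=c\,\mathrm{ex}_1(B)+\rho,$$
where $\mathrm{ex}_1$ is the excess for unit weights, $\rho$ does not depend on $c$, and $|\rho|=O(m\hat K)$.

By Corollary 9 and Lemma 7, $\mathrm{ex}_1(B)$ is zero or at least $\delta$. So there is a threshold $c_0=O(m\hat K)=O(k^3)$ such that either $\mathrm{ex}(B)$ is constant for $c\ge c_0$, or $\mathrm{ex}(B)\ge\hat K$ for all $c\ge c_0$. In both cases, lowering a larger $c$ to $c_0$ preserves the answer.

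Finally, identify one vertex from each block to obtain a connected graph. If the rules changed $K$, then $\lambda=\frac12$ and $K$ is an integer at most $4k$. Add up to three pendant unit edges, raising $K$ by one for each, until $4$ divides $K$. The new parameter is $K/4\le k$. ∎

## 4 Applications and Limits

### 4.1 Partitioning Problems and Acyclic Subgraphs

Mnich et al. [11] proved strong extendibility for acyclic oriented graphs. They also proved it for graphs with a homomorphism to a fixed vertex-transitive graph that has edges of every allowed label and orientation. Balanced signed graphs are strongly $\frac12$-extendible, since the two sides of one part can be interchanged. All these properties are hereditary.

**Corollary 16.** *With positive integer weights, each of the following has a kernel with $O(k)$ vertices above the Poljak–Turzík bound, and can be solved in time $2^{O(k)}$ plus a polynomial in the input size:*

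- *Max-Cut and Signed Max-Cut;*
- *Max $q$-Colorable Subgraph, and more generally the homomorphism problems above;*
- *Max Acyclic Subgraph in oriented graphs.*

*Proof.* Apply Theorem 1. For acyclic subgraphs, solve the kernel by dynamic programming over vertex subsets. For the other problems, try all assignments of its vertices. ∎

Since $\mathrm{mst}(G)\ge n-1$, we also obtain the polynomial kernel conjectured in [3] for weighted Max-Cut above $w(G)/2+(n-1)/4$.

### 4.2 A Hard Non-Hereditary Property

A *necklace* is a cyclic sequence of cliques of order 3 or 5, called *beads*. Consecutive beads share one vertex, called a *joint*, and each bead has two distinct joints. A *ring* is a 2-connected graph that has at most 20 vertices or is a subgraph of a necklace. Every 2-connected subgraph of a ring is a ring.

Write a CNF formula $\varphi$ in binary. Form a cyclic word starting with $355535555$, followed by $35355$ for each bit 0 and $35535$ for each bit 1. Let $N_\varphi$ be the necklace with these bead orders. No two 3s are consecutive, and the length of the word determines its number of 5s. The word determines $\varphi$ even up to rotation and reflection.

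Assign a bit to each 5-bead, and modify $N_\varphi$ as follows.

- Keep the first 3-bead. Replace every other 3-bead by the edge between its joints, deleting its third vertex.
- Replace each 5-bead by $K_{2,3}$. Put both joints on the smaller side if its bit is 0, and on the larger side if its bit is 1.

The resulting graph is *special* if the initial bits form a satisfying assignment of $\varphi$. Let $\Pi$ consist of the graphs in which every block is bipartite, or is not a ring, or has an induced special subgraph.

*Proof (of Theorem 2).* **Extendibility.** Inclusiveness and block additivity are immediate. Given $H_1,H_2\in\Pi$, color each with two colors so that every bipartite block is properly colored. After possibly interchanging the colors of $H_1$, the bichromatic edges between them carry at least half the weight. Keep exactly these edges.

Suppose a block $B$ of the result is a non-bipartite ring. It has a monochromatic edge, which lies in a non-bipartite block $B'$ of $H_1$ or $H_2$. Then $B'$ is an induced subgraph of $B$ and is a ring. So $B'$, and hence $B$, has an induced special subgraph.

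**Membership.** A ring with more than 20 vertices is a cyclic sequence of at least six *pieces*, each with at most five vertices and two joints. We can find such a decomposition, or reject, in polynomial time: split a vertex of degree at most eight in all possible ways and compute blocks.

Let $W$ be a special subgraph of such a ring. Each bead of $W$ is an edge or a 2-connected graph on at most five vertices, so it lies within one piece. Two consecutive beads have at least six vertices together, so they lie in different pieces. Hence the beads of $W$ correspond to the pieces in cyclic order, with the same joints.

If $W$ is induced, it is determined by its triangle. Every other piece contributes only its joints if these are adjacent, and all its vertices otherwise. So there are polynomially many candidates, each of which can be decoded and checked. Rings with at most 20 vertices contain no special graph. Thus $\Pi$ is decidable in polynomial time, and APT($\Pi$) is in NP.

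**Hardness.** Suppose $N_\varphi$ has $n_3$ beads of order 3 and $n_5$ of order 5, and put $b=2n_3+6n_5$. Its Poljak–Turzík bound is $b-\frac14$. So $(N_\varphi,1)$ is a YES instance exactly when a subgraph in $\Pi$ has at least $b+1$ edges.

If $\varphi$ is satisfiable, take a special subgraph and attach each deleted vertex by a pendant edge. This gives $b+1$ edges.

Conversely, a bipartite subgraph has at most $b$ edges. So a solution has a non-bipartite block, which is a ring and therefore contains a special graph for some formula $\varphi'$. As above, its beads correspond to those of $N_\varphi$, and each $K_{2,3}$ occupies a 5-bead. The two words have equal length and hence equally many 5s, so they coincide. Thus $\varphi'=\varphi$, and $\varphi$ is satisfiable. ∎

Deleting one joint turns $N_\varphi$ into a forest of cliques. So, unless P = NP, the proviso in the theorem of Mnich et al. cannot be dropped for arbitrary strongly $\lambda$-extendible properties.

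## 5 Conclusion and Open Problems

Every hereditary strongly $\lambda$-extendible property has a linear vertex kernel above the weighted Poljak–Turzík bound. Heredity is unnecessary unless $\lambda=\frac12$ and some triangle is missing, and in that case the problem can be NP-hard for $k=1$.

Our proofs use strong extension throughout. We do not know whether Theorem 1 holds for hereditary properties that satisfy only the original condition of Poljak and Turzík, in which one side of the extension is a single edge. We also leave open whether the kernel can be computed in linear time.

## A Deferred Proofs

### Proof of Lemma 7

By heredity, no member of $\Pi$ contains a bad triangle.

**Twin classes.** Let $u,v$ be twins and $v,z$ be twins, with $u\neq z$. The weight conditions give $w(uv)=w(vz)=w(uz)$, and they show that $u,z$ have equal weights to all other vertices. The triangle $uvz$ is bad. Suppose some triangle $uzy$ is good. Extending it by $v$ with unit weights keeps at least two edges. This creates one of the bad triangles $vuz$, $vuy$, $vzy$, which is impossible. So $u,z$ are twins.

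**Rule 1.** For a tight clique $Q$ of weight $c$, Mantel's theorem gives $\sigma(Q)\le c(|Q|-1)/2$. Hence $\mathrm{ex}(Q)=0$.

**Rule 2.** The induced subgraphs $G',Q_1,Q_2$ partition the edges of $G$. By heredity, $\sigma(G)\le\sigma(G')+\sigma(Q_1)+\sigma(Q_2)$. The interior of the link consists of the even cliques $Q_1-a$ and $Q_2-b$ joined at $y$. Its $\sigma$-value is therefore at least $\sigma(Q_1)+\sigma(Q_2)$, and Observation 4(1) gives equality. Since $2\sigma(Q_i)=\mathrm{mst}(Q_i)$, the excess drops by $\Delta$. Spanning forests of the three subgraphs together connect each component of $G$, so $\Delta\ge0$.

**Rule 3.** A vertex of $X$ survives, so $\Delta\ge0$. We must show that $\sigma(G)=\sigma(G-u-v)+c$ for any distinct $u,v\in X$.

Put $o=\sum_{y\notin X}w(vy)$, and let $H$ be an optimal subgraph. If $X$ were independent in $H$, we could delete a vertex of $X$ and add it back by extension. It would receive weight at least $(c(|X|-1)+o)/2>o$, an improvement. So $H$ has an edge inside $X$.

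Let $H'\in\Pi$ be a subgraph of $G$. Call an edge $pq$ of $H'$ inside $X$ *full* if every other $G$-neighbor of $p$ in $V(H')$ is adjacent in $H'$ to exactly one of $p,q$.

Every edge $pq$ of $H$ inside $X$ is full. No vertex is adjacent to both ends. If some $G$-neighbor were adjacent to neither, deleting $p,q$ and adding the edge back by extension would improve $H$. Thus the edges meeting $\{p,q\}$ contribute exactly $c$ to the score. Heredity and Observation 4(1) give $\sigma(G)=\sigma(G-p-q)+c$. It remains to show that every pair in $X$ is an edge of some optimal subgraph.

We claim that if $pq$ is full in $H'$ and $z\in X\setminus V(H')$, then $z$ can be added with neighborhood exactly $N_{H'}(q)$. The $G$-neighbors of $z$ in $H'$ split into $N_{H'}(q)\ni p$ and $N_{H'}(p)\ni q$. Give weight 1 to all edges at $z$ except $zp$ and $zq$. Give each of those two a weight larger than the total of the unit edges, chosen so that the total towards $N_{H'}(q)$ exceeds the total towards $N_{H'}(p)$ by $\frac12$.

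Extension must keep $zp$ or $zq$. Keeping $zq$ excludes all of $N_{H'}(q)$ and yields less than half the weight. So $zp$ is kept, which excludes $N_{H'}(p)$. Reaching half the weight then requires all of $N_{H'}(q)$. This proves the claim.

Now let $pq$ be an edge of $H$ inside $X$, and let $z\in X\setminus\{p,q\}$. If $pz\notin E(H)$, then $qz\in E(H)$, and fullness shows that $z$ and $p$ have the same neighbors in $H$. Delete $z$ and add it back as a copy of $q$. The edge $pz$ is now full, so we can delete $q$ and add it back as a copy of $p$. This interchanges the roles of $q$ and $z$ and preserves the weight. Hence $pz$ lies in an optimal subgraph. Two such replacements reach any pair in $X$.

**Running time.** The list of good triangles is a fixed finite table. Twin classes are found by testing pairs. Links are found by trying all $y,a,b$, since $Q_1\cup Q_2$ is the closed neighborhood of $y$. Every rule deletes edges, so there are polynomially many applications. ∎

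### Proof of Lemma 11

Write $W=v_1v_2\cdots$, and call its subpaths *intervals*. A *chord* is an edge between non-consecutive vertices. If $A$ is an interval with end $a$, its two alternating matchings show that
$$\sigma(A)+\sigma(A-a)\ \ge\ \text{the weight of the path }A.\tag{2}$$

Let $a,b$ be the ends of $W^\circ$, and suppose it has at least three blocks. Apply block additivity to $\sigma(W^\circ-a)+\sigma(W^\circ-b)$, and apply (2) to the two end blocks. This shows that $\mathrm{gain}(W^\circ)$ is at least the sum of the excesses of the middle blocks. Part (1) follows from Corollary 9.

**Step 1: every chord that avoids the ends of $W$ spans only path edges of its own weight.**

Let $v_iv_j$ be such a chord, with $i<j$. Let $O$ be the cycle it closes, and let $f$ be one of the two edges of $O$ at $v_i$. Root the path $O-f$ at $v_i$, and hang $v_{j+1}$ from its last neighbor on this path. Siblings in the resulting tree $T$ are non-adjacent.

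Omit the singleton star of $v_{j+1}$. Then each of $v_i,v_{j+1}$ is used by exactly one of the two star families. So the interval $I$ from $v_i$ to $v_{j+1}$ has gain at least $w(T)-\mathrm{mst}(I)$. If $O$ had an edge heavier than $f$, an exchange would make this at least 1. Hence both edges at $v_i$ have maximum weight on $O$. By symmetry, so do both edges at $v_j$.

Suppose the assertion of Step 1 fails. Take a shortest violating chord $ab$, with weight $\mu$, and let $I$ be its interval. Let $J$ be a maximal subinterval whose path edges all have the same weight $c<\mu$. Write $p,s$ for its ends and $h$ for its number of path edges.

The first and last path edges of $I$ have weight $\mu$. So the intervals $A$ from $a$ to $p$ and $B$ from $s$ to $b$ each contain an edge. By minimality, no chord of $I$ other than $ab$ passes over $p$ or $s$, and $J$ is uniform. Therefore
$$\sigma(I-a-b)=\sigma(A-a)+\sigma(J)+\sigma(B-b).$$

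If $h$ is odd, put $A'=A$. If $h$ is even, put $A'=A+q$, where $q$ follows $p$; then $\sigma(A')=\sigma(A)+c$. Define
$$\gamma=\sigma(A'\cup B)-\sigma(A')-\sigma(B)\geq0.$$
The vertices of $J$ outside $A'\cup B$ are perfectly matched along the path. Using this matching in $\sigma(I)$, and $\sigma(J)\ge c\lceil h/2\rceil$, we get
$$\sigma(I)+\sigma(J)\ge\sigma(A)+\sigma(B)+hc+\gamma.$$
By (2), $\mathrm{gain}(I)\ge\gamma$. If $h$ is even and $pqs$ is a good triangle, the bound on $\sigma(J)$ improves by $2c$, contradicting calmness. So assume there is no such good triangle.

The edges between $A'$ and $B$ are $ab$ and $t\le2$ edges of weight $c$, taken from $sp$ and $sq$. There are three cases.

- If $\kappa t\le1$, keep only the bridge $ab$. This gives $\gamma\ge\mu-c\ge1$.
- If $t=1$ and $\kappa>1$, extension with unit weights keeps both edges. This gives $\gamma\geq\mu$.
- Otherwise $t=2$ and $\lambda>\frac13$. The triangle $pqs$ is bad, so $\lambda\le\frac12$. Extension with unit weights keeps at least two of the three edges. It cannot keep just $sp$ and $sq$, since $pqs$ would be a block. Hence $\gamma\ge\mu+c-\kappa c\ge\mu$.

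Each case contradicts calmness. This completes Step 1, and it shows that every block of $G[W^\circ]$ is uniform.

In a uniform interval we scale the weights to 1, which only decreases positive gains. A uniform interval $I$ of even order has gain at least $\sigma(I)-|I|/2$. So
$$\sigma(I)<|I|/2+\delta.\tag{3}$$

**Step 2: if $\lambda\ne\frac12$, no uniform interval has eight vertices.**

Suppose $u_1,\dots,u_8$ is one. For four consecutive vertices, let $t\in\{1,2,3,4\}$ count the edges between the first pair and the second. Extension gives $\sigma\ge2+\lceil\lambda t\rceil-\lambda t$. By (3), $\lambda t$ is an integer, so $t\geq3$.

The four vertices then contain a triangle, which is bad by (3). Hence $\lambda<\frac12$. So either $\lambda=\frac14$ and always $t=4$, or $\lambda=\frac13$ and always $t=3$.

If $\lambda=\frac14$, six consecutive vertices split into two triangles. They have $\sigma\ge\frac{10}3$, contradicting (3).

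If $\lambda=\frac13$, three consecutive vertices have $\sigma\ge\frac32$, and $\sigma=2$ if they do not form a triangle. Applying (3) to intervals of order six shows that every consecutive triple is a triangle. Since $t=3$, no $u_iu_{i+3}$ is an edge. Then $u_1u_2u_4$ and $u_3u_5u_6$ are induced paths, so the first six vertices have $\sigma\ge4$. This again contradicts (3).

**Step 3: if $\lambda=\frac12$, all blocks of $G[W^\circ]$ are cliques.**

Otherwise, let $I$ be a shortest interval in $W^\circ$ having a block that is not a clique, and let $a,b$ be its ends. Then $I$ is 2-connected, uniform and not complete. Let $I^*$ be $G[I]$ with the edge $ab$ deleted, if present.

*Case 1: $I^*$ is 2-connected.* We first show that $I-b$ is a clique. If not, it has a cut vertex $y$. Some chord $zb$ with $z\ne a$ passes over $y$. By minimality, the interval from $z$ to $b$ is a clique. Then $z$ is adjacent to the successor of $y$, a contradiction. Similarly $I-a$ is a clique. So $I$ is a clique with only the edge $ab$ missing, and $|I|\ge4$.

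If $|I|$ is even, its number of edges differs in parity from $|I|/2$. Observation 4(4) gives $\sigma(I)\ge|I|/2+1$, contradicting (3). In particular, a uniform $K_4$ minus an edge has $\sigma\ge3$.

If $|I|$ is odd, let $u$ follow $b$ on $W$. Suppose $u$ has a neighbor $y$ in $I-a-b$. By Step 1, $I+u$ is uniform. Partition it into the edge $uy$, a $K_4$ minus an edge containing $a$ and $b$, and a matching. This gives $\sigma(I+u)\ge(|I|+3)/2$, contradicting (3).

So $bu$ is a bridge of $I+u-a$, and $\sigma(I+u-a)\ge(|I|-1)/2+w(bu)$. An induced path from $a$ to $b$ and a matching give $\sigma(I)\ge(|I|+1)/2$. Hence $\mathrm{gain}(I+u)\ge1$, a contradiction.

*Case 2: $I^*$ has blocks $Q_1,\dots,Q_m$ with $m\ge2$.* Then $ab$ is an edge, and each $Q_i$ is a clique by minimality. Put $s=\sum_i\lfloor|Q_i|/2\rfloor$. Let $e$ count the blocks of even order, and let $e'$ count those among $Q_1,Q_m$. We have
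$$\mathrm{mst}(I)=2s-e,\qquad\sigma(I-a)+\sigma(I-b)\ge2s-e',\qquad\sigma(I-a-b)\ge s-e'.$$
Calmness forces $e=e'$, so all middle blocks have odd order.

We claim that $\sigma(I)\ge s$. Let $y$ be the common vertex of $Q_1$ and $Q_2$. In $I-y$ the edge $ab$ is a bridge. So $\sigma(I-y)\ge s$ unless both $Q_1$ and $Q_2$ have even order.

In that exceptional case $m=2$. Since $I$ is not a triangle, we may assume $|Q_2|\ge4$. Choose $y'\in Q_2\setminus\{y,b\}$. Then $\sigma(Q_1+y')\ge|Q_1|/2+1$ and $\sigma(Q_2-y-y')\ge|Q_2|/2-1$. This proves the claim.

The number of edges of $I$ is congruent to $s+1$ modulo 2. Hence $\sigma(I)\ge s+1$ and $\mathrm{gain}(I)\ge1$, a contradiction. This proves part (2).

For part (3), there are no tight cliques under (a) or (b), so $G[W^\circ]$ has at most two blocks. Under (a), each has at most seven vertices by Step 2. Under (b) with $\lambda=\frac12$, each has at most three, since a uniform $K_4$ with a good triangle violates (3). So $|W|\le13+4$. ∎

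### Proof of Lemma 14

We first refine extension. Among the edges between $H_1,H_2\in\Pi$, a *neutral pair* consists of two edges of equal weight that form a bad triangle with an edge of $H_1$ or $H_2$.

> (N) Given disjoint neutral pairs, there is an extension that keeps exactly one edge from each pair, and at least half the weight of the remaining edges between $H_1$ and $H_2$.

To see this, give all edges in the pairs a common weight larger than the total weight of the remaining edges. At most one edge of each pair can be kept, and reaching half the total requires one from every pair. Each pair then contributes zero to the score.

Let $D_1$ be a normal spanning tree of the connected graph $G-R$. Say that $y$ *distinguishes* a quad if, for some two vertices $u,v\neq y$ of the quad, $w(uy)\ne w(vy)$ or $uvy$ is a good triangle. Every quad is distinguished by some vertex, and by Lemma 13 no such vertex is in $R$.

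Assign each quad to a deepest vertex $y$ of $D_1$ that distinguishes it. The quad has *type 1* if its weights to $y$ are not all equal, and *type 2* otherwise. Given $N$ disjoint quads, retain at least $N/2$ of one type.

Fix $y$ and a cluster of weight $c$. Let $Q_1,\dots,Q_r$ be the retained quads in this cluster that are assigned to $y$. We shall choose an edge in each $Q_i$ and construct a member of $\Pi$ on $y$ and the ends of these edges. It will contain the chosen edges and have score at least $rc+r$.

*Type 1.* Choose $u_iv_i$ with $w(u_iy)>w(v_iy)$. Starting from $y$, add these edges one at a time using (N). The two edges from $u_i,v_i$ to each earlier cluster vertex form a neutral pair. The edge $u_iy$ must be kept. So each step raises the score by at least $c+1$.

*Type 2.* Write $Q_i=\{u_i,v_i,p_i,q_i\}$, where $yu_iv_i$ is good. Let $\omega_i\geq1$ be the common weight from $y$ to $Q_i$. Let $H_1\in\Pi$ be the union of the triangles $yu_iv_i$.

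Build $H_2\in\Pi$ by adding the edges $p_iq_i$ one at a time using (N). It is triangle-free and has $r^2$ edges. By Mantel's theorem it is $K_{r,r}$, and we may name its sides $\{p_i\}$ and $\{q_i\}$.

Join $H_1$ to $H_2$ using (N), with the neutral pairs $\{u_iz,v_iz\}$ for $z\in V(H_2)$. The neighborhoods of $u_i$ and $v_i$ in $H_2$ are independent sets that partition $V(H_2)$. So they are its two sides.

The edges kept between $y$ and $H_2$ weigh at least $\sum\omega_i$. By symmetry, we may assume that those going to the side $\{q_i\}$ weigh at least $\frac12\sum\omega_i$. Rename so that each $u_i$ is adjacent to this side, and delete all $v_i$ and $p_i$. By heredity the result is in $\Pi$.

Its cluster vertices induce $K_{r,r}$ and contribute $rc$ to the score. At $y$ it keeps weight at least $\frac32\sum\omega_i$ out of $2\sum\omega_i$, which contributes at least $r$. Choose the edges $u_iq_i$.

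For either type, take the union of these graphs over all clusters. They meet only in $y$, and distinct clusters are non-adjacent, so the union is in $\Pi$ and the scores add.

Now add the children of $y$ one at a time. A child $y'$ distinguishes no quad assigned to $y$. So its edges to each chosen edge are absent or form a neutral pair. Its only remaining edge is $y'y$, and (N) keeps it.

In the two star families of $D_1$, replace each $S(y)$ by the enlarged set just constructed. Put each chosen edge into the other family as a separate set. Add to both families a perfect matching of the unused vertices of each cluster. The total value is at least
$$w(D_1)+\sum_{v\in R}c(v)+N/2.$$
Since $G$ has a spanning tree of weight $w(D_1)+\sum_{v\in R}c(v)$, inequality (1) gives $x\ge N/2$. ∎

### Proof of Lemma 15

The components of $G[Y]$ lie in distinct twin classes. Write $Y_X$ for the component contained in the class $X$, and $c_X$ for its edge weight. All neighbors of $Y_X$ outside $Y_X$ are in $Z$.

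Run a depth-first search from a vertex of $Z$. Call an unvisited vertex of $Y$ *open* while it has an unvisited neighbor in $Z$. From a vertex of $Z$, move to an open neighbor whenever possible. From a vertex of $Y$, move to an unvisited neighbor in $Z$ whenever possible. All other choices are arbitrary.

A vertex that is open when entered gets a child in $Z$, so there are at most $|Z|$ such vertices. Once the search enters a vertex of $Y_X$ that is not open, it traverses the rest of $Y_X$ as a pendant path. Every neighbor of this path is an ancestor of it.

Let $P_X$ be this path, omitting its top vertex if necessary to make its order $j_X$ even. It may be empty. Delete all the paths $P_X$, obtaining a graph $G'$ with a normal spanning tree $D'$. Put $t_X=|X|-j_X$. Then
$$\sum_Xt_X\le|V(G')|\le2|Z|+t.$$

Start with the two star families of $D'$, and add a perfect matching of every $P_X$ to both. Their total value is $w(D')+\sum_Xj_Xc_X$. This is also the weight of a spanning tree of $G$, obtained by joining each vertex of $P_X$ to $Z_0$ with an edge of weight $c_X$. We show that each class improves (1) by at least $(j_X-t_X-3)/4$. We may assume this quantity is positive, and we write $j=j_X$ and $c=c_X$.

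If some edge leaving $X$ has weight less than $c$, join all of $P_X$ to its outer end in the spanning tree. This gains at least $j$. So assume that all edges leaving $X$ have weight at least $c$.

Fix $v\in P_X$ and a neighbor $z\notin X$. In the star $S(z)$ of $D'$, the vertex $v$ is adjacent to $z$ and to at most one child $z'$, the one on its root path. If $v$ is adjacent to $z'$, then $z'\notin Z$. Otherwise $v$ would have been an open neighbor of $z$ when the search moved from $z$ to $z'$. Hence $z'\in Y_X\setminus P_X$.

Call $z$ *exceptional* if such a child exists. There are at most $t_X$ exceptional vertices. Put $g(z)=w(vz)-c$ for exceptional $z$, and $g(z)=w(vz)$ otherwise.

If $g(z)>0$, adding $v$ to $S(z)$ raises the score by at least $g(z)$. In the ordinary case $vz$ is a pendant edge, and in the exceptional case extension keeps the heavier of the two edges. These gains add when vertices from different classes join the same star, since such vertices are non-adjacent.

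Rule 3 does not apply, so
$$\sum_zg(z)\ge c(|X|-1)-ct_X=c(j-1).$$
Only exceptional vertices can have $g(z)<c$. So those with $g(z)\ge c$ have total at least $c(j-1-t_X)$. At least half of this total comes from stars in one family. Choose all these stars, or any $j$ of them if there are more than $j$. We obtain $i\le j$ stars whose total $g$ satisfies
$$g\ge ci\qquad\text{and}\qquad g\ge c(j-1-t_X)/2.$$

In that family, add one vertex of $P_X$ to each chosen star and rematch the rest of $P_X$. The matching loses at most $c(i+1)/2$. The net gain is at least
$$g-\frac{c(i+1)}2\ \ge\ \frac{g-c}2\ \ge\ \frac{c(j-t_X-3)}4\ \ge\ \frac{j-t_X-3}4.$$

Summing over the classes gives $4x\ge|V(G)|-2|V(G')|-3t$. Therefore $|V(G)|\le4x+4|Z|+5t$. ∎
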